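\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle\lambda\rangle}

\title{A short proof of the recovery theorem for $L^p$-potentials in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lakshtanov and Vainberg reduced the recovery of a real compactly supported potential $v\in L^p(\R^2)$, $p>1$, to a Fredholm integral equation that is uniquely solvable for generic $v$, even if the Faddeev scattering problem has exceptional points. A short self-contained proof of their theorem is given. It rests on a formula that represents the difference of the Faddeev and the outgoing Green functions as an integral of plane waves along an arc. The proof also enlarges the range of admissible spaces and removes the smoothness assumption from one of the reconstruction formulas.
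\end{abstract}

\textbf{Key words:} $\overline\partial$-method, Faddeev Green function, exceptional points, inverse scattering at fixed energy.

\section{Introduction}

This paper concerns the recovery of a real potential $v\in L^p(\mathcal O)$, $p>1$, in the equation
\begin{equation}\label{schr}
(-\Delta-E+v)u=0,
\end{equation}
where $\mathcal O\subset\R^2$ is a bounded domain, $v=0$ outside $\mathcal O$, and the energy $E>0$ is fixed. The $\overline\partial$-method passes from the Dirichlet-to-Neumann map $\Lambda_v$ to the scattering data $h$, then to the Faddeev solution $\psi(z,\lambda)$ of (\ref{schr}), and finally to the potential:
\[
\Lambda_v\to h\to\psi\to v .
\]
The first step is a well known boundary integral equation \cite{nov88}, \cite{nachman}. Our subject is the other two steps.

In its classical form \cite{gm}, \cite{nov92}, \cite{g2000}, \cite{nachman}, the method needs $\psi$ for all values of the spectral parameter $\lambda$, so it breaks down when there are exceptional points. Lakshtanov, Novikov and Vainberg \cite{LNV} overcame this for bounded potentials. They enclosed the exceptional points in a ring $D$, replaced $\psi$ there by the classical scattering solution, and found the jump on $\partial D$. Lakshtanov and Vainberg \cite[Th.~2.3]{LV} extended the construction to all $p>1$. They obtained an equation
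\[
(I+T_z)(\phi-1)=-T_z1
\]
with a compact operator $T_z$ built from $h$, and showed that it is uniquely solvable near a given point $z_0$ for generic $v$. This is the theorem proved below.

Uniqueness in the inverse problem has been studied by other means, see \cite{bukh}, \cite{btw}. It was recently established for all $L^p$-potentials, $p>1$, by Feizmohammadi \cite{feiz} and by C\^arstea and Wang \cite{cw}. These papers do not treat the equation above, and we know of no proof of the theorem other than the one in \cite{LV}.

Our proof is simpler than that one in four places.
\begin{itemize}
\item One residue calculation gives the formula (\ref{arc}) for the Faddeev Green function $G$. It yields the $\overline\partial$-equation, the jump on $\partial D$, and the existence of the classical scattering solution. It replaces the differentiation of $G$ by means of delta functions, the limiting values of $G$ at $|\lambda|=1$ quoted from \cite{nov92}, and the restoration of $G$ from its gradient.
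\item The pointwise estimate of $G$, which is the main technical result of \cite{LV}, is not needed. An integral estimate suffices, and it follows from an algebraic identity and the Hausdorff--Young inequality.
\item The properties of $T_z1$ are read off from the equation itself, so no scale of $L^s$-estimates for the scattering data is needed.
\item Both parts of $T_z$ are compact by the Arzel\`a--Ascoli theorem, and the analytic dependence of $T_z$ on $v$, for which \cite{LV} refers to other papers, is given by a Neumann series.
\end{itemize}
Only textbook results are used without proof. They are stated in the Appendix, part III.

The operator $T_z$, the derivation of the jump from a resolvent identity, the use of the Cauchy--Pompeiu formula, and the proof of density along the rays $tv$ are taken from \cite{LNV}, \cite{LV}. The derivation of the $\overline\partial$-equation is that of \cite{gm}. Formula (\ref{arc}) is an integrated form of known formulas for the derivatives and the limiting values of $G$ \cite{nov92}, and it is equivalent to a corrected form of \cite[Lemma 3.3]{LV}. What we add is its direct derivation and its use as the starting point. Other one-dimensional integrals for $G$ were found in \cite{blmp} for $E=0$ and, by residues, in \cite{hoop} for $E>0$. Decay estimates for the Faddeev operator such as (\ref{gv}) are known, see \cite{nachman}, \cite{sp}. The approximation step in Lemma \ref{lcomp} is standard, see \cite{perry}. The use of a Faddeev operator for unique continuation, as in Lemma \ref{lplus}, is close to \cite{hahner}.

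\section{Main results}

We write $z=x_1+ix_2$ and denote the area measure by $dS$. Let $\kappa=\sqrt E$, $p^{-1}+q^{-1}=1$, and $\widetilde s=\max(q,2)$. For $\lambda\in\C\backslash\{0\}$, put $\lambda^*=-1/\overline\lambda$, $\la=|\lambda|+|\lambda|^{-1}$, and
\[
k=k(\lambda)=\frac\kappa2\Big(\lambda+\frac1\lambda,\ \frac i\lambda-i\lambda\Big),\qquad
\varphi(z,\lambda)=e^{ik\cdot x}=e^{\frac{i\kappa}2(\lambda\overline z+z/\lambda)} .
\]
Then $k\cdot k=E$, $k(\lambda^*)=-\overline{k(\lambda)}$, and $\varphi(z,\lambda^*)=\overline{\varphi(z,\lambda)}$. The outgoing and the Faddeev fundamental solutions of $\Delta+E$ are $G^+(z)=-\frac i4H_0^{(1)}(\kappa|z|)$ and
\begin{equation}\label{defG}
G=\varphi g,\qquad g(z,\lambda)=-\frac1{4\pi^2}\int_{\R^2}\frac{e^{i\xi\cdot x}\,d\xi}{|\xi|^2+2k\cdot\xi},\qquad|\lambda|\neq0,1 .
\end{equation}

The points $\lambda,\lambda^*$ lie on opposite rays from the origin. Let $\lambda_-$ be the one inside the unit circle and $\lambda_+$ the one outside. Let $\gamma_\lambda$ be the path that goes radially from $\lambda_-$ to the unit circle, then counterclockwise along half of the circle, and then radially to $\lambda_+$. We need two facts about $G$, which are proved in the Appendix, parts I and II:
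\begin{equation}\label{est}
\|g(\cdot,\lambda)\|_{L^\sigma(\R^2)}\le C_\sigma\la^{-2/\sigma},\qquad2<\sigma<\infty,\quad|\lambda|\notin(1/2,2),
\end{equation}
\begin{equation}\label{arc}
G(z,\lambda)=G^+(z)+\frac1{4\pi}\int_{\gamma_\lambda}\varphi(z,\zeta)\frac{d\zeta}\zeta .
\end{equation}

For a kernel $F$, we denote by $Fv$ the operator $f\mapsto F*(vf)$. The Faddeev solution is $\psi=\varphi\mu$, where
\[
(I-gv)\mu=1,\qquad\mu(\cdot,\lambda)\in L^\infty(\R^2).
\]
A point $\lambda$ is {\it exceptional} if this equation is not uniquely solvable. Fix an arbitrary $M>0$, and let $B$ be the ball $\|v\|_{L^p}<M$ in the real space $L^p(\mathcal O)$.

\begin{lemma}\label{lring}
Let $A\ge2$ be large enough, depending on $M,p,E,\mathcal O$, and let $D=\{A^{-1}<|\lambda|<A\}$. If $v\in B$ and $\lambda\notin D\cup\{0\}$, then $\|gv\|\le1/3$ in $L^\infty$. In particular, $\lambda$ is not exceptional, and $\mu=\sum_{n\ge0}\mu_n$, where $\mu_n=(gv)^n1$. For each $\sigma>\widetilde s$,
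\begin{equation}\label{mun}
|\mu_n|\le C_\sigma3^{-n}\la^{-2/\sigma}\quad(n\ge1),\qquad|\mu-1|\le\min\big(1/2,\ C_\sigma\la^{-2/\sigma}\big).
\end{equation}
\end{lemma}

{\bf Proof.} If $\sigma>\widetilde s$, then the dual exponent $\sigma'$ is less than $p$. Thus (\ref{est}) and the H\"older inequality give
\begin{equation}\label{gv}
\|gv\|\le\|g\|_{L^\sigma}\|v\|_{L^{\sigma'}}\le C_\sigma\|v\|_{L^p}\la^{-2/\sigma}.
\end{equation}
We choose $A$ using one value of $\sigma$. Then $|\mu_n|\le3^{1-n}\|gv\|$, and (\ref{gv}) implies (\ref{mun}) for every $\sigma>\widetilde s$. \qed

\medskip
The ring $D$ is fixed from now on, and $\partial D$ is oriented so that $D$ is on the left. The scattering data are
\begin{equation}\label{data}
\begin{gathered}
h(\varsigma,\lambda)=\frac1{4\pi^2}\int_{\mathcal O}\varphi(-z,\varsigma)v(z)\psi(z,\lambda)\,dS,\\
r(\lambda)=\frac{\pi\sgn(|\lambda|-1)}{\overline\lambda}\,h(\lambda^*,\lambda),
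\end{gathered}
\end{equation}
where $\varsigma\ne0$ and $\lambda\notin D\cup\{0\}$. We put $r=0$ in $D$.

The classical scattering solution $\psi^+=\varphi\mu^+$ is defined by $(I-G^+v)\psi^+=\varphi$, see Lemma \ref{lplus}. Let $\mu'=\mu^+$ for $\lambda\in D$ and $\mu'=\mu$ for other $\lambda\neq0$, and let $\psi'=\varphi\mu'$. Since $G$ and $G^+$ are fundamental solutions, $\psi'$ satisfies (\ref{schr}) in the whole plane.

Let $\mathcal H^s=L^s(\C)\cap C(\overline D)$, $s>2$. This is the space of $\phi\in L^s(\C)$ whose restriction to $D$ has a continuous extension $\phi^-$ to $\overline D$, with the norm $\|\phi\|_{L^s}+\max|\phi^-|$. Put
\[
\mathcal CF(\lambda)=\frac1\pi\int_\C\frac{F(\varsigma)\,dS}{\varsigma-\lambda},\qquad
\mathcal C_{\partial D}F(\lambda)=\frac1{2\pi i}\int_{\partial D}\frac{F(\varsigma)\,d\varsigma}{\varsigma-\lambda},
\]
\begin{equation}\label{defc}
c(\lambda,\varsigma)=\frac1{2i\varsigma}\Big(\ln A+i\pi+\int_{\gamma_\lambda}\frac{d\zeta}{\varsigma-\zeta}\Big),\qquad\lambda,\varsigma\in\partial D .
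\end{equation}
For functions $f$ on $\C$ and $H$ on $\partial D\times\partial D$, consider the real-linear operator
\[
\begin{gathered}
T[f,H]\phi=\mathcal C(f\overline\phi)+\mathcal C_{\partial D}(K[H]\phi),\\
K[H]\phi(\lambda)=\int_{\partial D}c(\lambda,\varsigma)H(\lambda,\varsigma)\phi^-(\varsigma)\,d\varsigma .
\end{gathered}
\]
The operator of \cite{LV} for real potentials is $T_z=T[re_z,H_z]$, where
\[
e_z(\lambda)=\frac{\overline{\varphi(z,\lambda)}}{\varphi(z,\lambda)},\qquad
H_z(\lambda,\varsigma)=h(\varsigma,\lambda)\frac{\varphi(z,\varsigma)}{\varphi(z,\lambda)} .
\]
Three formulas of \cite{LV} need correction: a sign in $T_z$, a factor in $c$, and the formula that corresponds to (\ref{rec}). We use the corrected ones; see the Appendix, part IV.

\begin{theorem}\label{tmu}
If $v\in B$ and $z\in\C$, then
\begin{equation}\label{main}
(I+T_z)(\mu'-1)=-T_z1,\qquad\lambda\notin\partial D\cup\{0\}.
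\end{equation}
\end{theorem}

\begin{theorem}\label{mthm}
Let $p>1$ and $v\in B$.
\begin{itemize}
\item For $s>2$, the operator $T_z$ is compact in $\mathcal H^s$ and norm continuous in $z\in\C$.
\item For $s>\widetilde s$, the function $T_z1$ is an element of $\mathcal H^s$ that is continuous in $z$.
\item For each $z_0\in\C$ there is an open dense set $V\subset B$ with the following property. If $v\in V$, then for all $z$ in a neighborhood of $z_0$ and all $s>\widetilde s$ the equation
\begin{equation}\label{eq}
(I+T_z)(\phi-1)=-T_z1,\qquad\phi-1\in\mathcal H^s,
\end{equation}
has exactly one solution. This solution is $\phi=\mu'$, so $u=\varphi\phi$ equals $\psi'$ and satisfies (\ref{schr}).
\item For each $\lambda\notin\overline D\cup\{0\}$, the function $u$ has no zeros, and $v=E+\Delta u/u$. Moreover, in the sense of distributions in $z$,
\begin{equation}\label{rec}
\begin{gathered}
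v=2i\sqrt E\lim_{R\to\infty}\partial_za_R,\\
a_R(z)=\frac1\pi\int_{|\varsigma|<R}re_z\overline\phi\,dS+\frac1{2\pi i}\int_{\partial D}K[H_z]\phi\,d\varsigma .
\end{gathered}
\end{equation}
If $v\in C^2(\R^2)$, then the integral $a_\infty$ converges absolutely and $v=2i\sqrt E\,\partial_za_\infty$.
\end{itemize}
\end{theorem}

{\bf Remark.} As in \cite{LV}, the set $V$ may depend on $z_0$, and the neighborhood may depend on $v$. The ball $B$ serves only to keep $D$ fixed while $v$ varies. The union of the sets $V$ over all $M$ is open and dense in $L^p(\mathcal O)$. In \cite{LV}, the second and third statements require $s>\max(q,4)$, and the analogue of (\ref{rec}) is stated only for smooth $v$.

\section{Proof of Theorem \ref{tmu}}

Let $Q\supset\mathcal O$ be an arbitrary closed disk. We regard $gv$, $Gv$, $G^+v$ as operators in $C(Q)$. Their kernels belong to $L^\sigma_{loc}$ for all $\sigma<\infty$, and translations are continuous in $L^\sigma$. Hence they are compact by the Arzel\`a--Ascoli theorem. By (\ref{arc}), the operators $Gv$ and $gv=\varphi^{-1}(Gv)\varphi$ are smooth functions of $\lambda$, $|\lambda|\neq0,1$. By Lemma \ref{lring}, $I-Gv$ is invertible for $\lambda\notin D\cup\{0\}$. Thus $\psi=(I-Gv)^{-1}\varphi$ is smooth in $\lambda$ there, up to $\partial D$.

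For a compactly supported $f\in L^p$, formula (\ref{arc}) gives
\begin{equation}\label{conv}
(G-G^+)*f=\frac1{4\pi}\int_{\gamma_\lambda}\varphi(\cdot,\zeta)\widetilde f(\zeta)\frac{d\zeta}\zeta,\qquad
\widetilde f(\zeta)=\int\varphi(-z,\zeta)f(z)\,dS .
\end{equation}
The function $\widetilde f$ is holomorphic for $\zeta\ne0$. It equals $4\pi^2h(\zeta,\lambda)$ when $f=v\psi(\cdot,\lambda)$.

\begin{lemma}\label{lplus}
The operator $I-G^+v$ is invertible in $C(Q)$. Hence $\psi^+$ exists, is unique, and is a $C(Q)$-valued holomorphic function of $\lambda\neq0$.
\end{lemma}

{\bf Proof.} It suffices to prove injectivity. Let $u=G^+*f$, where $f=vu$. The number $\int u\overline f\,dS=\int v|u|^2dS$ is real. The kernel $G^+$ is even, and $\Im G^+=-\frac1{8\pi}\int_{|\zeta|=1}\varphi(\cdot,\zeta)|d\zeta|$ by (\ref{bessel}). Therefore
\[
0=\Im\int(G^+*f)\overline f\,dS=-\frac1{8\pi}\int_{|\zeta|=1}|\widetilde f(\zeta)|^2|d\zeta| .
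\]
So $\widetilde f$ vanishes on the unit circle, and hence identically. Now (\ref{conv}) shows that $u=G*f$, that is, $(I-Gv)u=0$ for all $|\lambda|\neq0,1$. Taking $\lambda=A$, we get $u=0$. \qed

\begin{lemma}\label{ldbar}
The following relations hold:
\begin{equation}\label{dbar}
\partial_{\overline\lambda}\mu'=re_z\overline{\mu'}\quad(\lambda\notin\partial D\cup\{0\}),\qquad
\mu-\mu^+=K[H_z]\mu'\quad(\lambda\in\partial D).
\end{equation}
\end{lemma}

{\bf Proof.} In $D$, both sides of the first relation vanish. Let $\lambda\notin\overline D\cup\{0\}$. From (\ref{defG}) we have $\overline{G(z,\lambda)}=G(z,\lambda^*)$. Since $\gamma_{\lambda^*}=\gamma_\lambda$, formula (\ref{arc}) shows that $G$ is real. Hence $(I-Gv)\overline\psi=\overline\varphi$. The integrand in (\ref{conv}) is holomorphic in $\zeta$, so only the endpoint $\lambda^*$ contributes to the derivative of the integral in $\overline\lambda$. For fixed $f$ we get
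\[
(\partial_{\overline\lambda}G)*f=\frac{\sgn(|\lambda|-1)}{4\pi\overline\lambda}\,\widetilde f(\lambda^*)\,\overline\varphi .
\]
Differentiation of $(I-Gv)\psi=\varphi$ now gives $(I-Gv)\partial_{\overline\lambda}\psi=r\overline\varphi$. Thus $\partial_{\overline\lambda}\psi=r\overline\psi$, which is the first relation.

Let $\lambda\in\partial D$. By (\ref{conv}),
\[
(I-G^+v)\psi=\varphi+(G-G^+)*(v\psi)=\varphi+\pi\int_{\gamma_\lambda}h(\zeta,\lambda)\varphi(\cdot,\zeta)\frac{d\zeta}\zeta .
\]
We apply $(I-G^+v)^{-1}$ and put $F(\zeta)=h(\zeta,\lambda)\psi^+(z,\zeta)$. The result is
\[
\psi-\psi^+=\pi\int_{\gamma_\lambda}F(\zeta)\frac{d\zeta}\zeta=\int_{\partial D}c(\lambda,\varsigma)F(\varsigma)\,d\varsigma .
\]
The last equality is the Cauchy formula for $F(\zeta)/\zeta$, which is holomorphic near $\overline D$; the constant $\ln A+i\pi$ in (\ref{defc}) contributes nothing. Division by $\varphi(z,\lambda)$ gives the second relation. \qed

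\medskip
The next lemma contains all the estimates of the data that we need. Let
\[
N(f)=\sup|\lambda f(\lambda)|+\int_\C|f(\lambda)|\frac{dS}{|\lambda|},
\]
and let $\|\cdot\|_{C^1}$ be the norm in $C^1(\partial D\times\partial D)$.

\begin{lemma}\label{ldata}
For $v\in B$ we have $r=\sum_{n\ge0}r_n$ and $h=\sum_{n\ge0}h_n$, where
\[
N(r_n)+\|h_n\|_{C^1}\le C(n+1)3^{-n}.
\]
The terms $r_n,h_n$ are homogeneous of degree $n+1$ in $v$ and continuous in $v$ with respect to these norms.
\end{lemma}

{\bf Proof.} Define $r_n,h_n$ by (\ref{data}) with $\varphi\mu_n$ in place of $\psi$. They are $(n+1)$-linear in $v$. The bounds below remain valid if the $n+1$ copies of $v$ are different elements of $B$, and this gives the continuity.

The derivative of $gv$ along $\partial D$ is bounded uniformly in $v\in B$, and $\|gv\|\le1/3$. By the Leibniz rule, the derivative of $\mu_n$ along $\partial D$ is at most $Cn3^{-n}$ on $Q$. This proves the bound for $h_n$.

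Let $\omega=2\Re k$, and fix $\sigma>\widetilde s$. Outside $D$,
\begin{equation}\label{rn}
r_n(\lambda)=\frac{\sgn(|\lambda|-1)}{4\pi\overline\lambda}\int_{\mathcal O}e^{i\omega\cdot x}v\mu_n\,dS .
\end{equation}
For $n\geq1$, (\ref{mun}) gives $|\lambda r_n|\le C3^{-n}\la^{-2/\sigma}$, and hence $N(r_n)\le C3^{-n}$. For $n=0$ we have $|\lambda r_0|\le|\widehat v(\omega)|\le C$, where $\widehat v(\omega)=\int e^{i\omega\cdot x}v\,dS$. As a complex number, $\omega=\kappa\la\lambda/|\lambda|$. In polar coordinates one sees that $|\lambda|^{-2}dS(\lambda)\le\frac53|\omega|^{-2}dS(\omega)$ on each of the two components of $\C\backslash D$. By the H\"older and Hausdorff--Young inequalities,
\[
\int_\C|r_0|\frac{dS}{|\lambda|}\le C\int_{|\omega|>\kappa}\frac{|\widehat v(\omega)|}{|\omega|^2}\,dS\le C\|\widehat v\|_{L^\sigma}\le C\|v\|_{L^{\sigma'}}\le C .
\]
\qed

\medskip
We can now prove Theorem \ref{tmu}. Let $D_R=\{R^{-1}<|\lambda|<R\}$, $R>A$. We add the Cauchy--Pompeiu formulas for $\mu'$ in $D$ and in $D_R\backslash\overline D$, and use (\ref{dbar}). For $\lambda\in D_R\backslash\partial D$ this gives
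\[
\mu'=-\frac1\pi\int_{D_R}\frac{re_z\overline{\mu'}\,dS}{\varsigma-\lambda}-\mathcal C_{\partial D}(K[H_z]\mu')+\frac1{2\pi i}\int_{\partial D_R}\frac{\mu\,d\varsigma}{\varsigma-\lambda}.
\]
Let $R\to\infty$. The area integral converges absolutely, because $N(r)<\infty$, $|e_z|=1$, and $\mu'$ is bounded in $\lambda$. The last term tends to $1$ by (\ref{mun}). Thus $\mu'+T_z\mu'=1$. The integral in $T_z1$ converges absolutely for the same reason, and (\ref{main}) follows. \qed

\section{Proof of Theorem \ref{mthm}}

Let $X=L^2(\C)\cap L^\infty(D_{2A})$. Note that $\|f\|_X\le CN(f)$, since $|f|^2=|\lambda f|\cdot|f/\lambda|$.

\begin{lemma}\label{lcomp}
Let $s>2$, $f\in X$, and $H\in C^1(\partial D\times\partial D)$. Then $T[f,H]$ is compact in $\mathcal H^s$, and $\|T[f,H]\|\le C(\|f\|_X+\|H\|_{C^1})$.
\end{lemma}

{\bf Proof.} We use the following criterion. Suppose that the functions of a family are bounded by $C/(1+|\lambda|)$ and are uniformly H\"older continuous in each component of $\C\backslash\partial D$. Then the family is precompact in $\mathcal H^s$, by the Arzel\`a--Ascoli theorem and dominated convergence. Below, $\phi$ runs over the unit ball of $\mathcal H^s$.

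Consider the first term of $T[f,H]$. Let $1/t=1/2+1/s$, so that $\|f\overline\phi\|_{L^t}\le\|f\|_{L^2}$. The Hardy--Littlewood--Sobolev inequality gives $\|\mathcal C(f\overline\phi)\|_{L^s}\le C\|f\|_{L^2}$. For $\lambda\in\overline D$, the function $|\varsigma-\lambda|^{-1}$ has bounded norms in $L^{s'}(D_{2A})$ and $L^{t'}(\C\backslash D_{2A})$, because $s'<2<t'$. Hence $|\mathcal C(f\overline\phi)|\le C\|f\|_X$ in $\overline D$. If $f$ is bounded and compactly supported, the functions $\mathcal C(f\overline\phi)$ satisfy the criterion (Appendix, part III(b)). Such $f$ are dense in $X$, so the first term is a compact operator in $\mathcal H^s$ for every $f\in X$.

Consider the second term. When each of $\lambda,\varsigma$ stays on one circle of $\partial D$, the integral in (\ref{defc}) is a function $\Phi(\theta)$ of $\theta=\arg(\varsigma/\lambda)$ only. Its derivative in $\varsigma$ is $(\varsigma-\lambda_-)^{-1}-(\varsigma-\lambda_+)^{-1}$. Thus $\Phi$ has a single singular point $\theta_0$ on the circle, and $|\Phi'(\theta)|\le C/|\theta-\theta_0|$. So $\Phi$ has at most a logarithmic singularity. Splitting the integral at $|\theta-\theta_0|=2\delta$, we get
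\[
\int_0^{2\pi}|\Phi(\theta+\delta)-\Phi(\theta)|\,d\theta\le C\delta\ln\frac1\delta\le C\delta^{1/2},\qquad0<\delta<1/2 .
\]
Hence $\lambda\mapsto c(\lambda,\cdot)\in L^1(\partial D)$ is H\"older continuous of order $1/2$, and
\[
\|K[H]\phi\|_{C^{1/2}(\partial D)}\le C\|H\|_{C^1}.
\]
By the Plemelj--Privalov theorem (Appendix, part III(c)), the functions $\mathcal C_{\partial D}(K[H]\phi)$ satisfy the criterion with constants $C\|H\|_{C^1}$. \qed

\medskip
We turn to the first statement of the theorem. By Lemma \ref{ldata}, $r\in X$ and $h\in C^1(\partial D\times\partial D)$. The map $z\mapsto H_z\in C^1$ is continuous. So is $z\mapsto re_z\in X$, by dominated convergence in $L^2$ and uniform continuity on $D_{2A}$. It remains to apply Lemma \ref{lcomp}.

For the second statement, choose $\sigma$ with $\widetilde s<\sigma<s$. Then $\la^{-2/\sigma}\in L^s(\C)$. The function $\mu$ is continuous in $z$, and $\mu^+$ is continuous on $\C\times\overline D$. Hence (\ref{mun}) and dominated convergence show that $\mu'(z,\cdot)-1$ belongs to $\mathcal H^s$ and is continuous in $z$. By (\ref{main}) and the first statement, the same is true of $T_z1=-(I+T_z)(\mu'-1)$.

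For the third statement, fix $s>\widetilde s$, and let $V$ be the set of $v\in B$ for which $I+T_{z_0}$ is invertible in $\mathcal H^s$. Lemmas \ref{ldata} and \ref{lcomp} give
\[
T_{z_0}=\sum_{n\ge0}S_n(v),\qquad\|S_n(v)\|\le C(n+1)3^{-n},
\]
where $S_n(v)$ is compact, continuous in $v$, and homogeneous of degree $n+1$ in $v$. So $T_{z_0}$ is continuous in $v$, and $V$ is open. For any $v\in B$, the series $\sum t^{n+1}S_n(v)$ is a holomorphic family of compact operators, $|t|<3$, in the complexification of the real Banach space $\mathcal H^s$. It vanishes at $t=0$, and for $t\in[0,1]$ it is the operator $T_{z_0}$ of the potential $tv$. By the analytic Fredholm theorem, $tv\in V$ for all but finitely many $t\in[0,1]$. Thus $V$ is dense.

If $v\in V$, then $I+T_z$ is invertible in $\mathcal H^s$ for $z$ near $z_0$, by continuity in $z$. It is then invertible in every $\mathcal H^{s_1}$, $s_1>2$. Indeed, $T_z$ is compact in $\mathcal H^s\cap\mathcal H^{s_1}$, where $I+T_z$ is injective and hence onto. This space is dense in $\mathcal H^{s_1}$, so the Fredholm operator $I+T_z$ of index zero is onto in $\mathcal H^{s_1}$ too. Thus (\ref{eq}) has exactly one solution. By Theorem \ref{tmu} and the proof of the second statement, this solution is $\mu'$.

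It remains to prove the last statement. Outside $D$ we have $|\mu|\ge1/2$ by (\ref{mun}), so $v=E+\Delta u/u$ follows from (\ref{schr}). Integration of the identity $\mu'=1-T_z\mu'$ over the circle $|\lambda|=R>A$ gives $a_R=[\lambda\mu]_R$, where $[\,\cdot\,]_R$ denotes the mean value over this circle. In terms of $\mu$, equation (\ref{schr}) reads
\[
\Delta\mu+2i\kappa(\lambda\partial_z\mu+\lambda^{-1}\partial_{\overline z}\mu)=v\mu .
\]
Taking the mean values, we obtain
\[
2i\kappa\,\partial_za_R=v[\mu]_R-\Delta[\mu]_R-2i\kappa\,\partial_{\overline z}[\mu/\lambda]_R .
\]
By (\ref{mun}), $[\mu]_R\to1$ and $[\mu/\lambda]_R\to0$ uniformly in $z$. This proves (\ref{rec}).

Finally, let $v\in C^2(\R^2)$. Derivatives commute with convolution, so (\ref{est}) shows that for large $|\lambda|$ the norm of $gv$ is at most $1/2$ in the space of functions with two bounded continuous derivatives. Hence $\mu$ is bounded in this space. Two integrations by parts in (\ref{rn}), with $\mu$ in place of $\mu_n$, give $r=O(|\lambda|^{-3})$ at infinity. Thus $r\in L^1(\C)$, and $a_R\to a_\infty$ uniformly in $z$. \qed

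\section{Appendix}

{\bf I. Proof of (\ref{est}).} Both (\ref{est}) and (\ref{arc}) are invariant under a simultaneous rotation of $z$ and $\lambda$. So we may assume that $0<\lambda_-<1$. Then
\[
k=(\pm a,ib),\qquad a=\frac\kappa2\la,\qquad b=\frac\kappa2\Big(\frac1{\lambda_-}-\lambda_-\Big)>0,\qquad a^2-b^2=E .
\]
Let $P=|\xi|^2+2k\cdot\xi$ and $\omega=2\Re k=(\pm2a,0)$. We have
\[
|P|^2=(|\xi|^2\pm2a\xi_1)^2+4b^2\xi_2^2,\qquad
|\xi|^2|\xi+\omega|^2=(|\xi|^2\pm2a\xi_1)^2+4a^2\xi_2^2 .
\]
Hence $|P|\ge\frac ba|\xi||\xi+\omega|$. Since $1<\sigma'<2$, it follows that $1/P\in L^{\sigma'}(\R^2)$, and the substitution $\xi\to a\xi$ gives $\|1/P\|_{L^{\sigma'}}\le C_\sigma\frac ab\,a^{-2/\sigma}$. If $|\lambda|\notin(1/2,2)$, then $a/b\le5/3$. The Hausdorff--Young inequality now yields (\ref{est}). \qed

\medskip
{\bf II. Proof of (\ref{arc}).} We keep the notation of part I. Put $t=\xi_1\pm a$ and $\tau=\xi_2+ib$. Then $P=\tau^2+m^2$, where $m=\sqrt{t^2-E}$ for $|t|>\kappa$ and $m=-i\sqrt{E-t^2}$ for $|t|<\kappa$. The function $1/P$ is integrable over each strip $|t|<L$, and its restrictions to these strips tend to $1/P$ in $L^{\sigma'}$. Thus we may integrate in $\xi_2$ first:
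\[
G=-\frac1{4\pi^2}\int_\R e^{itx_1}\Big(\int_{\Im\tau=b}\frac{e^{i\tau x_2}\,d\tau}{\tau^2+m^2}\Big)dt,\qquad x_2\neq0 .
\]
If $|t|>a$, the poles $\pm im$ lie on opposite sides of the line $\Im\tau=b$, and the inner integral equals $\frac\pi me^{-m|x_2|}$. If $|t|<a$, both poles lie below the line, and it equals $\frac\pi m(e^{-m|x_2|}-e^{-mx_2})$. Therefore
\[
G=-\frac1{4\pi}\int_\R e^{itx_1-m|x_2|}\frac{dt}m+\frac1{4\pi}\int_{-a}^ae^{itx_1-mx_2}\frac{dt}m .
\]
The first term is $G^+$ by (\ref{bessel}). In the second term, put $t=\frac\kappa2(\zeta+1/\zeta)$. As $\zeta$ runs along $\gamma_\lambda$, the variable $t$ decreases from $a$ to $-a$, and $m=\frac\kappa2(1/\zeta-\zeta)$. Hence the exponential equals $\varphi(z,\zeta)$, and $dt/m=-d\zeta/\zeta$. This gives (\ref{arc}). \qed

\medskip
{\bf III. Classical results used above.}

(a) The Hausdorff--Young inequality: $\|\widehat f\|_{L^\sigma}\le C\|f\|_{L^{\sigma'}}$ for $\sigma\ge2$.

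(b) Let $2<s<\infty$ and $1/t=1/2+1/s$. Then $\|\mathcal CF\|_{L^s}\le C\|F\|_{L^t}$ (the Hardy--Littlewood--Sobolev inequality). If $F\in L^s$ is supported in a fixed disk, then $\sup(1+|\lambda|)|\mathcal CF|$ and the H\"older norm of $\mathcal CF$ of order $1-2/s$ do not exceed $C\|F\|_{L^s}$. See \cite[Sect.~4.3]{aim}.

(c) The Plemelj--Privalov theorem \cite[Ch.~2]{musk}: $\sup(1+|\lambda|)|\mathcal C_{\partial D}F|$ and the $C^{1/2}$-norm of $\mathcal C_{\partial D}F$ in each component of $\C\backslash\partial D$ do not exceed $C\|F\|_{C^{1/2}(\partial D)}$.

(d) The analytic Fredholm theorem \cite{steinberg}: let $S(t)$ be a holomorphic family of compact operators in a complex Banach space, where $t$ ranges over a disk. If $I+S(t)$ is invertible for one $t$, then it is invertible outside a discrete subset of the disk.

(e) Two integral representations of cylinder functions (for the second, see e.g. \cite[Sect.~2.2]{chew}), with $m$ as in part II and $x_2\neq0$:
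\begin{equation}\label{bessel}
\begin{gathered}
\Re H_0^{(1)}(\kappa|z|)=J_0(\kappa|z|)=\frac1{2\pi}\int_{|\zeta|=1}\varphi(z,\zeta)|d\zeta|,\\
H_0^{(1)}(\kappa|z|)=\frac1{\pi i}\int_\R e^{itx_1-m|x_2|}\frac{dt}m .
\end{gathered}
\end{equation}

\medskip
{\bf IV. Comparison with the formulas of \cite{LV}.} We refer to the arXiv version. Our $r$ and $e_z$ are denoted there by $r'$ and $e_0$. There are three corrections.

First, the area integral enters $T_z$ in \cite{LV} as $-\mathcal C(re_z\overline\phi)$. The Cauchy--Pompeiu formula, as written in \cite[Lemma 3.2]{LV}, shows that (\ref{main}) requires the opposite sign.

Second, integrating separately over the three pieces of $\gamma_\lambda$, one can write (\ref{defc}) as
\[
c=\frac i2\sgn(|\lambda|-1)\Big[\frac1\varsigma{\rm Ln}\frac{\varsigma-\lambda}{\varsigma-\lambda/|\lambda|}-\frac1\varsigma{\rm Ln}\frac{1+\varsigma\overline\lambda}{1+\varsigma\overline\lambda/|\lambda|}\Big]+\frac12\int_{\gamma_\lambda\cap\{|\zeta|=1\}}\frac{|d\zeta|}{\varsigma-\zeta}.
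\]
This is the kernel of \cite{LNV}, \cite{LV}, except that the factor before the second logarithm is printed there as $\varsigma$ instead of $-1/\varsigma$. With the printed factor, \cite[Lemma 3.3]{LV} would make the value of $G-G^+$ at $z=0$ depend on $\arg\lambda$, contrary to rotation invariance.

Third, the formula $v=-i\partial_{\overline z}a_1$ of \cite{LV} has to be replaced by $v=2i\sqrt E\,\partial_za_\infty$. This is the usual expression for $v$ through the coefficient of $1/\lambda$ in the expansion of $\mu$ at infinity, see \cite{g2000}, \cite{hoop}.

\end{document}
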